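\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cP{\mathcal P}
\newcommand\tP{\widetilde{\mathcal P}}
\newcommand\tN{\widetilde N}
\newcommand\tPsi{\widetilde\Psi}
\newcommand\oi{[0,1]}
\newcommand\bal{1/m,\dots,1/m}
\newcommand\eps{\varepsilon}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\cut[1]{\|#1\|_\square}

\title[Quasi-random hypergraphs and partition counts]
{Quasi-random hypergraphs and subgraph counts across partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C65, 05C80}

\begin{document}

\begin{abstract}
Fix a $k$-uniform hypergraph $F$ on $m$ vertices, and suppose that every
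partition of a large hypergraph into $m$ parts of prescribed sizes is crossed
by about as many copies of $F$ as in a random hypergraph. For graphs, Janson
and S\'os showed that this forces quasi-randomness if the sizes are unequal.
They conjectured the same for equal sizes when $F$ has at least two edges, and
this was recently proved by Wang, Wang and Yue.

We extend these theorems to linear hypergraphs $F$ and weak quasi-randomness.
For unequal sizes, and for labelled copies, the extension is complete. For
equal sizes and unlabelled copies, we prove the analogue of the Janson--S\'os
conjecture for every linear $3$-uniform hypergraph with at least two edges. We
also prove it for all uniformities together, apart from at most finitely many
hypergraphs (ignoring isolated vertices).
\end{abstract}

\maketitle

\section{Introduction}

Thomason \cite{Th} and Chung, Graham and Wilson \cite{CGW} discovered that
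many ways in which a dense graph can resemble a random graph are equivalent.
For hypergraphs there are several inequivalent notions of this kind. The most
basic one, \emph{weak quasi-randomness}, asks that the edges be evenly
distributed over large vertex sets. It controls the number of copies of every
\emph{linear} hypergraph, that is, one in which two edges share at most one
vertex; see Kohayakawa, Nagle, R\"odl and Schacht \cite{KNRS} and Conlon,
H\`an, Person and Schacht \cite{CHPS}.

This paper concerns a converse question. Is quasi-randomness forced by the
numbers of copies of a single $F$ across partitions with prescribed part
sizes? For graphs, Janson and S\'os \cite{JS} answered this for unequal parts,
and for equal parts when $F$ belongs to certain families. Wang, Wang and Yue
\cite{WWY} completed the answer. We extend these results from graphs to linear
hypergraphs (Theorems \ref{TA} and \ref{TB}). The extension is complete except
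that, for equal parts and unlabelled copies, finitely many hypergraphs of
uniformity at least $4$ remain undecided.

In Sections \ref{Stransfer}--\ref{Stwo} we adapt the route of Janson
\cite{J11} and of \cite{JS} through limit objects to an algebraic problem. One
has to show that a certain polynomial, built from $F$ and from weights
$w_0,\dots,w_k$, cannot have degree one. The main work is on this problem, in
Sections \ref{Salg} and \ref{Spf}. For graphs it is solved in \cite{WWY} by
means of four equations that depend only on the degree sequence of $F$. Those
equations involve just $w_0,w_1,w_{k-1},w_k$, and they suffice because $w_1$
and $w_{k-1}$ are the same variable when $k=2$. For $k\ge3$ different
arguments are needed.

\section{Notation, background and main results}\label{Smain}

A $k$-uniform hypergraph, $k\ge2$, is called a \emph{$k$-graph}. We write
$|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. Throughout, $F$
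is a $k$-graph with vertex set $V=[m]$ and $\ell:=e(F)\ge1$ edges, $0<p\le1$,
and $(G_n)$ is a sequence of $k$-graphs with $|G_n|\to\infty$. Error terms are
uniform in the vertex sets involved. We put $(x)_j:=x(x-1)\cdots(x-j+1)$.

\begin{definition}
For $U_1,\dots,U_m\subseteq V(G)$, let $N(F,G;U_1,\dots,U_m)$ count the
injective homomorphisms $F\to G$ that send each $i$ into $U_i$. Let
$\tN(F,G;U_1,\dots,U_m)$ be the average of this number over the $m!$ orderings
of the sets.
\end{definition}

We call $(G_n)$ \emph{$p$-quasi-random}, dropping the word ``weakly'', if for
all $U_1,\dots,U_k\subseteq V(G_n)$ the number of tuples in
$U_1\times\dots\times U_k$ that form an edge is $p\prod_i|U_i|+o(|G_n|^k)$. A
\emph{$p$-quasi-random property} is one that holds for exactly these
sequences.

\begin{definition}
Let $\alpha=(\alpha_1,\dots,\alpha_m)$ have positive entries with
$\sum_i\alpha_i\le1$. The sequence $(G_n)$ has property $\cP(F;\alpha)$ if
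\begin{equation}\label{count}
N(F,G_n;U_1,\dots,U_m)=p^{\ell}\prod_{i=1}^m|U_i|+o(|G_n|^m)
\end{equation}
whenever the sets $U_i$ are disjoint and
$|U_i|=\lfloor\alpha_i|G_n|\rfloor$. Property $\tP(F;\alpha)$ is defined in
the same way, with $\tN$ in place of $N$. We call $\alpha$ \emph{balanced} if
$\alpha=(\bal)$.
\end{definition}

Consider first graphs. Simonovits and S\'os \cite{SS} proved that the counts
of one graph in all vertex subsets characterize quasi-randomness. Chung and
Graham \cite{CG} showed that the edge counts of all cuts with given
proportions do so too, except for bisections. Cliques across partitions were
treated by Shapira and Yuster \cite{SY} for unbalanced $\alpha$, and by Huang
and Lee \cite{HL} for balanced $\alpha$. The following is now known.

\begin{theorem}[\cite{JS,WWY}]\label{Told}
Let $k=2$.
\begin{enumerate}
\item[(i)] If $\alpha$ is unbalanced or $e(F)>1$, then $\tP(F;\alpha)$ is a
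$p$-quasi-random property.
\item[(ii)] If $F\ne K_2$ or $\alpha$ is unbalanced, then $\cP(F;\alpha)$ is a
$p$-quasi-random property.
\end{enumerate}
\end{theorem}

Janson and S\'os \cite[Theorems 2.11 and 2.12]{JS} proved (i) for unbalanced
$\alpha$ and (ii) for $\sum_i\alpha_i<1$. They also proved the balanced case
for regular graphs, stars and graphs with at least two non-trivial components,
and conjectured it in general \cite[Conjecture 2.13]{JS}. Hatami, Hatami and
Li \cite{HHL} proved (ii) for graphs with twin vertices. The full statement is
due to Wang, Wang and Yue \cite{WWY}.

For $k\ge3$, Dellamonica and R\"odl \cite{DR} extended the Simonovits--S\'os
theorem. For partitions, Shapira and Yuster \cite{SY} studied the case where
$F$ is a single edge, and found that the balanced partition is again the
exception. Our first theorem covers all linear $F$.

\begin{theorem}\label{TA}
Let $F$ be a linear $k$-graph with $e(F)>0$, and let $0<p\le1$.
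\begin{enumerate}
\item[(i)] If $\alpha$ is unbalanced, then $\tP(F;\alpha)$ is a
$p$-quasi-random property.
\item[(ii)] If $m>k$ or $\alpha$ is unbalanced, then $\cP(F;\alpha)$ is a
$p$-quasi-random property.
\end{enumerate}
\end{theorem}

The remaining case, $\tP$ with balanced $\alpha$, is much harder and is the
subject of our main theorem. A hypergraph is a \emph{forest} if its
vertex--edge incidence graph has no cycle.

\begin{theorem}\label{TB}
There are an absolute constant $k_0$ and numbers $\ell_0(k)$ with the
following property. Let $F$ be a linear $k$-graph with $e(F)>1$, and let
$0<p\le1$. Then $\tP(F;\bal)$ is a $p$-quasi-random property in each of these
cases:
\begin{enumerate}
\item[(i)] $k\le3$;
\item[(ii)] $F$ is a forest, or at least two components of $F$ contain edges;
\item[(iii)] $e(F)\ge\ell_0(k)$;
\item[(iv)] $k\ge k_0$.
\end{enumerate}
In particular, if isolated vertices are ignored, the conclusion holds for all
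but finitely many linear uniform hypergraphs with more than one edge, all
uniformities taken together.
\end{theorem}

Our proof of (i) includes a short new proof of the case $k=2$. The value of
$k_0$ that our argument gives is enormous, and $\ell_0(k)$ comes from
compactness. We know of no exceptional hypergraph, but we have not been able
to exclude the finitely many candidates.

\begin{conjecture}
The conclusion of Theorem \ref{TB} holds for every linear $k$-graph with more
than one edge.
\end{conjecture}

\begin{remark}
For $p<1$ the hypotheses that $F$ is linear and that $e(F)>1$ (or $m>k$ in
Theorem \ref{TA}) are needed. If $e(F)=1$, edge probabilities of the form
$p+g(x_1)+\dots+g(x_k)$ with $\int g=0$ cannot be detected by $\tP(F;\bal)$;
see \cite{SY} and \cite[Lemma 4.2]{JS}.

If $F$ is not linear, give the pairs of vertices independent uniform signs
$\xi_{ij}$. Then include each $k$-set $e$ independently with probability
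$p+\eps\sum_{\{i,j\}\subseteq e}\xi_{ij}$, for a small $\eps>0$. By standard
concentration bounds this gives, almost surely, a $p$-quasi-random sequence in
which the density of $F$ tends to
$\E\prod_{e\in E(F)}(p+\eps\sum_{\{i,j\}\subseteq e}\xi_{ij})$. All terms in
the expansion are non-negative, and two edges with a common pair contribute a
positive one. The density therefore exceeds $p^\ell$, and averaging
\eqref{count} over the sets $U_i$ shows that $\cP$ and $\tP$ both fail.
\end{remark}

From now on $F$ is linear.

\section{Transfer to hypergraph limits}\label{Stransfer}

A \emph{$k$-graphon} is a symmetric measurable function $W:\oi^k\to\oi$. We
use the norm
\[
\cut f:=\sup\Bigl|\int_{\oi^k}f(x)\,
\varphi_1(x_1)\cdots\varphi_k(x_k)\,dx\Bigr|,
\]
where the supremum is over measurable $\varphi_i:\oi\to\oi$. A $k$-graph $G$
defines a $k$-graphon $W_G$ by representing each vertex by an interval of
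length $1/|G|$. Then $(G_n)$ is $p$-quasi-random if and only if
$\cut{W_{G_n}-p}\to0$. We use the following compactness theorem from Lubetzky
and Zhao \cite[Section 5]{LZ}: every sequence of $k$-graphons has a
subsequence which, after measure-preserving rearrangements of $\oi$, converges
in this norm to a $k$-graphon.

Put $\Psi_W(x_1,\dots,x_m):=\prod_{e\in E(F)}W((x_i)_{i\in e})$, and let
$\tPsi_W$ be its average over all permutations of the variables. We say that a
function on $\oi^m$ is \emph{$\alpha$-null} if its integral over
$A_1\times\dots\times A_m$ vanishes for all disjoint sets $A_i\subseteq\oi$ of
measures $\alpha_i$.

\begin{lemma}\label{Ltransfer}
Suppose that $\Psi_W-p^\ell$ is $\alpha$-null only when $W=p$ a.e. Then
$\cP(F;\alpha)$ is a $p$-quasi-random property. The same holds for $\tPsi_W$
and $\tP(F;\alpha)$.
\end{lemma}

\begin{proof}
For $k$-graphons $W,W'$ and arbitrary measurable sets $A_i$,
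\begin{equation}\label{counting}
\Bigl|\int_{A_1\times\dots\times A_m}(\Psi_W-\Psi_{W'})\Bigr|
\le\ell\,\cut{W-W'}.
\end{equation}
Indeed, replace $W$ by $W'$ on one edge at a time, and fix the variables
outside that edge. By linearity, every other factor then depends on at most
one of the remaining variables. In particular, $p$-quasi-random sequences
satisfy $\cP$ and $\tP$.

Now let $(G_n)$ satisfy $\cP(F;\alpha)$ without being $p$-quasi-random. Along
a subsequence, rearrangements $W_n$ of $W_{G_n}$ converge to some $W$ that is
not a.e.\ equal to $p$. Let $J_v\subseteq\oi$ be the set that represents the
vertex $v$ in $W_n$. Given disjoint sets $A_i$ of measures $\alpha_i$, place
the vertices independently into disjoint sets $U_i$, putting $v$ into $U_i$
with probability equal to the proportion of $J_v$ that lies in $A_i$. Then
\[
\E N(F,G_n;U_1,\dots,U_m)
=|G_n|^m\int_{A_1\times\dots\times A_m}\Psi_{W_n}+O(|G_n|^{m-1}).
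\]
The sizes can be corrected to $\lfloor\alpha_i|G_n|\rfloor$ by moving
$O(|G_n|^{1/2})$ vertices on average, and each move changes the count by
$O(|G_n|^{m-1})$. Hence \eqref{count} and \eqref{counting} show that
$\Psi_W-p^\ell$ is $\alpha$-null, a contradiction. The proof for $\tP$ is
identical.
\end{proof}

\section{The analytic part}\label{Sanal}

The structure of $\alpha$-null functions does not involve $k$, so we can quote
what we need. Part (i) below is \cite[Lemma 4.6]{JS}, and part (ii) is
contained in \cite[Theorem 3.1]{HHL}.

\begin{lemma}[\cite{JS,HHL}]\label{Lnull}
Let $f$ be integrable and $\alpha$-null.
\begin{enumerate}
\item[(i)] If $\sum_i\alpha_i<1$, or if $f$ is symmetric and $\alpha$ is
unbalanced, then $f=0$ a.e.
\item[(ii)] If $\sum_i\alpha_i=1$, then
$f=\sum_{\emptyset\ne S\subseteq[m]}f_S$ a.e., where $f_S$ depends only on
$(x_i)_{i\in S}$, has integral $0$, and changes sign when two of these
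variables are interchanged.
\end{enumerate}
\end{lemma}

Symmetrization annihilates each $f_S$ with $|S|\ge2$, an observation also used
in \cite{WWY}. Thus, if $\sum_i\alpha_i=1$ and either $\Psi_W-p^\ell$ or
$\tPsi_W-p^\ell$ is $\alpha$-null, then
\begin{equation}\label{add}
\tPsi_W(x_1,\dots,x_m)=p^\ell+\sum_{i=1}^m g(x_i)\quad\text{a.e.},
\qquad\text{with }\int_0^1 g=0.
\end{equation}
For $\tPsi_W$ and balanced $\alpha$, this is \cite[Lemma 4.3]{JS}.

\section{Reduction to two types}\label{Stwo}

As in \cite{JS}, we remove null sets with the following case of a theorem of
Petrov \cite[Theorem 1(2)]{Petrov}.

\begin{lemma}[\cite{Petrov}]\label{LPetrov}
Let $W$ be a $k$-graphon. Consider finitely many continuous functions of the
values $W(x_{i_1},\dots,x_{i_k})$, where $i_1,\dots,i_k\in[N]$ are distinct.
If they vanish for a.e.\ $(x_1,\dots,x_N)$, then $W$ can be changed on a null
set, remaining symmetric, so that they vanish for all $(x_1,\dots,x_N)$,
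including tuples with repeated entries.
\end{lemma}

The next lemma is a limit form of the hereditary counting theorem; compare
\cite{DR}.

\begin{lemma}\label{Lconst}
If $\tPsi_W=p^\ell$ a.e., then $W=p$ a.e.
\end{lemma}

\begin{proof}
By Lemma \ref{LPetrov} we may assume that $\tPsi_W=p^\ell$ everywhere. Then
$W(0,\dots,0)=p$. We show by induction on $j\le k$ that
$s:=W(x_1,\dots,x_j,0,\dots,0)$ equals $p$ for all $x_1,\dots,x_j$. By the
induction hypothesis, $\tPsi_W(x_1,\dots,x_j,0,\dots,0)$ is the average of
$p^{\ell-d(T)}s^{d(T)}$ over the $j$-sets $T\subseteq V$, where $d(T)$ counts
the edges containing $T$. This average is strictly increasing in $s\ge0$ and
equals $p^\ell$ at $s=p$. Hence $s=p$.
\end{proof}

\begin{definition}
Given $w=(w_0,\dots,w_k)$ with $w_0=1$ and all $w_j\ge0$, put
\[
\psi(A):=\prod_{e\in E(F)}w_{|A\cap e|}\quad(A\subseteq V),\qquad
\Lambda(q):=\sum_{A\subseteq V}\psi(A)\,q^{|A|}(1-q)^{m-|A|}.
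\]
We call $w$ a \emph{witness} for $F$ if
\begin{equation}\label{witness}
\Lambda(q)=1-\theta q\qquad\text{for some }\theta\in(0,1].
\end{equation}
\end{definition}

For graphs, $\Lambda$ is the polynomial of \cite[Section 6]{JS}. It is the
mean of $\psi(A)$ when $A$ contains each vertex independently with probability
$q$, so isolated vertices do not affect it.

\begin{lemma}\label{Ltwo}
Let $W$ be a $k$-graphon that is not a.e.\ equal to $p$.
\begin{enumerate}
\item[(i)] If \eqref{add} holds, then $F$ has a witness.
\item[(ii)] If $\sum_i\alpha_i=1$ and $\Psi_W-p^\ell$ is $\alpha$-null, then
$F$ has a witness such that $\psi(A)=1-\sum_{v\in A}(1-\psi(\{v\}))$ for all
$A\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\partial_i^{a,b}f:=f|_{x_i=a}-f|_{x_i=b}$.

(i): By \eqref{add}, $\partial_1^{a,b}\partial_2^{c,d}\tPsi_W=0$ for almost
all values of the variables. By Lemma \ref{LPetrov} we may assume this for all
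values. By symmetry, $\tPsi_W=\sum_i\phi(x_i)$ everywhere, where necessarily
$\phi(x)=W(x,\dots,x)^\ell/m\ge0$. If $\phi$ were constant, then $\tPsi_W$
would equal its integral $p^\ell$, contrary to Lemma \ref{Lconst}. So we can
choose $x,y$ with $\phi(x)>\phi(y)$.

Let $w_j$ be the value of $W$ at $j$ copies of $y$ and $k-j$ copies of $x$,
divided by $W(x,\dots,x)>0$. The average of $\psi(A)$ over the $j$-sets $A$ is
then $1-\theta j/m$, where $\theta:=1-\phi(y)/\phi(x)\in(0,1]$. This gives
\eqref{witness}.

(ii): Here \eqref{add} holds, and Lemma \ref{Lnull}(ii) also gives
\[
\partial_i^{a,b}\partial_j^{c,d}\Psi_W
+\partial_i^{c,d}\partial_j^{a,b}\Psi_W=0\quad\text{a.e.}\qquad(i\ne j).
\]
Include these identities when Lemma \ref{LPetrov} is applied in (i), and take
$a=c=y$, $b=d=x$. Then all mixed second differences of $\psi$ vanish, which is
the assertion.
\end{proof}

\section{An algebraic condition}\label{Salg}

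Suppose that $F$ has no isolated vertices and that $w$ is a witness. Let $d_v$
be the degree of $v$, and put $a_v:=1-\psi(\{v\})=1-w_1^{d_v}$. The
coefficient of $q$ in \eqref{witness} gives
\begin{equation}\label{suma}
\sum_{v\in V}a_v=\theta .
\end{equation}
Since $0<\theta\le1<m$, we have $0<w_1<1$, and every $a_v$ is positive. This
is enough for the first theorem.

\begin{proof}[Proof of Theorem \ref{TA}]
Part (i) follows from Lemmas \ref{Ltransfer}, \ref{Lnull}(i) and \ref{Lconst}.
So does part (ii) if $\sum_i\alpha_i<1$, or if $m=k$, in which case
$\Psi_W=\tPsi_W$. If $F$ has an isolated vertex, we omit the corresponding
variable and are back in the case $\sum_i\alpha_i<1$.

In the remaining case it suffices to exclude a witness as in Lemma
\ref{Ltwo}(ii). For such a witness, $\psi(A)=1-\sum_{v\in A}a_v$ is positive
when $A\ne V$. Since $m>k$, this applies to all subsets of an edge, so all
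$w_j$ are positive, and hence $\theta<1$. Now $\log\psi$ is a sum of functions
that each depend on only $k<m$ vertices, so its $m$-fold mixed difference
vanishes. But this difference is the integral of
$-(m-1)!\,(1-\sum_v s_v)^{-m}$ over the box $\prod_v[0,a_v]$, which is
negative.
\end{proof}

By Lemmas \ref{Ltransfer} and \ref{Ltwo}(i), Theorem \ref{TB} will follow if
the hypergraphs listed there have no witness. \emph{In the rest of this
section and in Section \ref{Spf}, $F$ has $\ell\ge2$ edges and no isolated
vertices, and $w$ is a witness.} We prepare some bounds and expansions. Put
\[
D:=\frac{k+\ell-1}{k},\qquad X:=\frac D\ell .
\]
By linearity, $\sum_{v\in e}d_v\le kD$ for every edge $e$.

\begin{lemma}\label{Lbounds}
For every vertex $v$ and every edge $e$,
\begin{gather}
\frac{\theta}{k\ell}\le1-w_1\le\frac{\theta}{(k-1)\ell},\qquad
\frac{\theta}{k\ell}\le a_v\le\frac\theta k,\label{b1}\\
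\sum_{v\in e}a_v\le k(1-w_1^D)\le\theta X.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The function $f(d):=1-w_1^d$ is increasing and concave, while
$f(d)/d=\log(1/w_1)\int_0^1w_1^{ds}\,ds$ is decreasing and convex. We use
\eqref{suma} and $\sum_vd_v=k\ell$. First, $\theta\le k\ell f(1)$, which gives
both lower bounds. If $d^*\le\ell$ is the maximum degree, then
$\theta\ge k\ell f(d^*)/d^*\ge kf(d^*)$, so $a_v\le\theta/k$. Consequently
$a_v\ge d_v(1-w_1)w_1^{d_v}\ge d_v(1-w_1)(1-1/k)$, and summing over $v$
completes \eqref{b1}.

Concavity gives the first inequality in \eqref{b2}. Under the probability
weights $d_v/(k\ell)$, the mean degree is
$(k\ell)^{-1}\sum_e\sum_{v\in e}d_v\le D$. Jensen's inequality therefore gives
$\theta\ge k\ell f(D)/D$, which is the second inequality.
\end{proof}

\subsection*{Separating the vertex weights}
Put $b(B):=\prod_{v\in B}(1-a_v)$, and define numbers $c(B)$ by
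\begin{equation}\label{cdef}
\frac{\psi(A)}{b(A)}=\prod_e\frac{w_{|A\cap e|}}{w_1^{|A\cap e|}}
=\sum_{B\subseteq A}c(B)\qquad(A\subseteq V).
\end{equation}
Then $c(\emptyset)=1$, $c(\{v\})=0$, and
\[
\Lambda(q)=\sum_Bc(B)b(B)q^{|B|}\prod_{v\notin B}(1-a_vq).
\]
Let $h_i(B)$ be the complete homogeneous symmetric polynomial of degree $i$ in
$(a_v)_{v\in B}$. Dividing \eqref{witness} by $\prod_{v\in V}(1-a_vq)$ and
comparing coefficients, we obtain for $j\ge2$
\begin{equation}\label{eqj}
-\sum_{2\le|B|\le j}c(B)\,b(B)\,h_{j-|B|}(B)
=\sigma_j:=\theta h_{j-1}(V)-h_j(V).
\end{equation}
In terms of $\rho_i:=\sum_v(a_v/\theta)^i$, Newton's identities give
\begin{equation}\label{sigma}
\sigma_2=\theta^2\,\frac{1-\rho_2}2,\quad
\sigma_3=\theta^3\,\frac{1-\rho_3}3,\quad
\sigma_4=\theta^4\,\frac{1+2\rho_2-\rho_2^2-2\rho_4}8 .
\end{equation}
Also $\rho_1=1$, and by \eqref{b1},
\begin{equation}\label{rho}
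\rho_i/(k\ell)\le\rho_{i+1}\le\rho_i/k .
\end{equation}
By a \emph{pair} we shall mean a $2$-subset of an edge, and $I$ always denotes
a pair. With $y:=1-w_2/w_1^2\le1$, the case $j=2$ of \eqref{eqj} reads
\begin{equation}\label{eq2}
y\sum_Ib(I)=\sigma_2 .
\end{equation}
There are $\ell\binom k2$ pairs and $\rho_2\le1/k$, so
\begin{equation}\label{ylower}
y\ge\theta^2/(k^2\ell)>0 .
\end{equation}

\subsection*{Comparison with disjoint edges}
Let $A$ contain each vertex independently with probability $q$. Put
$\eta_v:=\theta\,\mathbf 1\{v\in A\}$ and $t:=\theta q=\E\eta_v$. There are
numbers $\gamma_0,\dots,\gamma_k$ such that
$w_{|A\cap e|}=\sum_{T\subseteq e}\gamma_{|T|}\prod_{v\in T}\eta_v$. The first
three are
\begin{equation}\label{gamma}
\gamma_0=1,\qquad\gamma_1=\frac{w_1-1}\theta,\qquad
\gamma_2=\frac{(1-w_1)^2-yw_1^2}{\theta^2}.
\end{equation}
Multiplying out, we can write \eqref{witness} as
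\begin{equation}\label{raw}
1-t=\sum_{(T_e)}\theta^{\sum_e|T_e|-|\bigcup_eT_e|}\;t^{|\bigcup_eT_e|}
\prod_e\gamma_{|T_e|},
\end{equation}
where the sum is over all choices of subsets $T_e\subseteq e$.

We also need the centred version of this formula, in the manner of the
Hoeffding decomposition. Let
\[
P(t):=\E w_{|A\cap e|}=\sum_{j=0}^k\binom kj\gamma_jt^j .
\]
Expanding about $\eta_v=t$ gives
\[
w_{|A\cap e|}=\sum_{S\subseteq e}\frac{P^{(|S|)}(t)}{(k)_{|S|}}
\prod_{v\in S}(\eta_v-t).
\]
The central moments $\mu_n:=\E(\eta_v-t)^n$ are $\mu_0=1$, $\mu_1=0$ and
\begin{equation}\label{mu}
\mu_n=t(\theta-t)\sum_{i=0}^{n-2}(\theta-t)^i(-t)^{n-2-i}\qquad(n\ge2).
\end{equation}
A \emph{configuration} is a choice of subsets $S_e\subseteq e$, not all empty,
such that no vertex lies in exactly one of them. Write $s_e:=|S_e|$, and let
$n_v$ be the number of these sets that contain $v$. Since $\mu_1=0$, we obtain
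the polynomial identity
\begin{equation}\label{central}
1-t=P(t)^\ell+\sum_{\text{configurations}}\
\prod_e\frac{P^{(s_e)}(t)}{(k)_{s_e}}\prod_v\mu_{n_v}.
\end{equation}

\section{Completing the proof of Theorem \ref{TB}}\label{Spf}

We derive a contradiction in each of the four cases.

\subsection{Uniformity at most three}
Let $k\le3$. For $k=3$, put $z:=1-3y-w_3/w_1^3$. Expanding the product in
\eqref{cdef} describes $c(B)$ as follows. From each edge select nothing, or
one of its pairs (with weight $-y$), or, if $k=3$, the whole edge (with weight
$-z$). Then $c(B)$ is the sum of the products of the weights, over all
selections with union $B$.

If $|B|=3$ and $B$ is an edge, then $c(B)=-z$ by linearity. For any other
$3$-set, $c(B)$ is $0$, $y^2$ or $3y^2-y^3$, according as $B$ contains at most
one, two or three pairs; these values are non-negative. Let $C_3$ be the sum
of $c(B)b(B)$ over the $3$-sets that are not edges, and let $C_4$ be the sum
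of $c(B)b(B)$ over all $4$-sets. Put $Z:=z\sum_eb(e)$ if $k=3$, and $Z:=0$ if
$k=2$. The case $j=3$ of \eqref{eqj} is
\begin{equation}\label{eq3}
y\sum_Ib(I)h_1(I)+Z-C_3=\sigma_3 .
\end{equation}
By \eqref{b2} and \eqref{eq2}, it follows that
\begin{equation}\label{Zlower}
Z\ge\sigma_3-\theta X\sigma_2 .
\end{equation}

If $k=2$, then \eqref{sigma} and \eqref{rho} give
\[
\frac{\sigma_3}{\theta\sigma_2}
\ge\frac23\cdot\frac{1-\rho_2/2}{1-\rho_2}
\ge\frac23\cdot\frac{4\ell-1}{4\ell-2}>\frac{\ell+1}{2\ell}=X .
\]
(For $\ell=2$ the last inequality is $7/9>3/4$, and for $\ell\ge3$ we have
$X\le2/3$.) This contradicts \eqref{Zlower}, since $Z=0$.

Let now $k=3$, and put $\eps:=1/(3\ell)\le1/6$, so that
$X=\frac13+2\eps\le\frac23$. Since $\sigma_3\ge\frac23\theta\sigma_2$, we get
$z\ge0$ from \eqref{Zlower}. The case $j=4$ of \eqref{eqj}, with \eqref{b2},
then yields
\[
\sigma_4\le y\sum_Ib(I)h_2(I)+\theta XZ-C_4 .
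\]
Eliminating $Z$ by \eqref{eq3}, we find
\begin{equation}\label{key}
\sigma_4-\theta X\sigma_3+y\sum_Ib(I)\bigl(\theta Xh_1(I)-h_2(I)\bigr)
\le\theta XC_3-C_4 .
\end{equation}
We show that the right side is at most $0$ and that the left side is positive.

\smallskip\noindent\emph{Step 1: $y\le\eps$.}
The mean of $\sum_{v\in I}d_v$ over the $3\ell$ pairs is at most $2D$. By
convexity and \eqref{b2}, the mean of $b(I)$ is at least
$w_1^{2D}\ge(1-X/3)^2\ge(7/9)^2>1/2$. Since $\sigma_2\le1/2$, the claim
follows from \eqref{eq2}.

\smallskip\noindent\emph{Step 2: the right side of \eqref{key}.}
Consider graphs formed by pairs taken from distinct edges of $F$, and give
such a graph the weight $b(B)$, where $B$ is the set of vertices it covers.
Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ be the total weights of the paths
with two pairs, the matchings with two pairs, and the trees with three pairs,
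respectively. Then $C_3\le y^2\Gamma_1$.

Fix a $4$-set $B$. It contains at most one edge $e$. The selections that use
the whole of $e$ contribute $z(1-(1-y)^d)\ge0$ to $c(B)$, where $d$ is the
number of pairs joining $e$ to the fourth vertex. The other selections are
graphs as above that cover $B$. Each such graph with five pairs contains five
with four pairs, while each one with four pairs lies in at most two with five.
As $y\le1$, the graphs with at least four pairs have a non-negative total
contribution. Hence
\[
C_4\ge y^2\Gamma_2-y^3\Gamma_3 .
\]

Write $b_v:=1-a_v\ge2/3$. Two edges $\{v,i,i'\}$ and $\{v,j,j'\}$ contribute
$b_v(b_i+b_{i'})(b_j+b_{j'})$ to $\Gamma_1$, and at least
\[
b_v(b_i+b_{i'})b_jb_{j'}+b_vb_ib_{i'}(b_j+b_{j'})
\]
to $\Gamma_2$. Since $b_ib_{i'}\ge(b_i+b_{i'})/3$, and likewise for $j,j'$, we
get $\Gamma_2\ge\frac23\Gamma_1$.

Every tree counted by $\Gamma_3$ contains at least two of the paths counted by
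$\Gamma_1$, each of at least the same weight. Conversely, given such a path,
each of the other $\ell-2$ edges has at most two pairs with exactly one vertex
on the path. Thus $\Gamma_3\le(\ell-2)\Gamma_1$. By Step 1,
\[
C_4\ge y^2\Gamma_1\Bigl(\frac23-\frac{\ell-2}{3\ell}\Bigr)
=Xy^2\Gamma_1\ge\theta XC_3 .
\]

\smallskip\noindent\emph{Step 3: the left side of \eqref{key}.}
For a pair $I=\{i,j\}$, let $s:=(a_i+a_j)/\theta$. By Lemma \ref{Lbounds},
$2\eps\le s\le X-\eps$ and $a_ia_j/\theta^2\ge\eps(s-\eps)$. Therefore
\[
\frac{\theta Xh_1(I)-h_2(I)}{\theta^2}\ge s(X-s)+\eps(s-\eps)
\ge\frac{2\eps}3+\eps^2,
\]
because the middle expression is concave in $s$ and equals the last one at
both endpoints. By \eqref{sigma} and \eqref{eq2}, the left side of
\eqref{key}, divided by $\theta^4$, is at least
\[
\Bigl[\frac{1+2\rho_2-\rho_2^2}8-\frac X3
+\frac{1-\rho_2}2\Bigl(\frac{2\eps}3+\eps^2\Bigr)\Bigr]
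+\Bigl[\frac{X\rho_3}3-\frac{\rho_4}4\Bigr].
\]
By \eqref{rho}, $\eps\le\rho_2\le1/3$, and the first bracket increases with
$\rho_2$ on this interval. Also by \eqref{rho}, the second bracket is at least
$(X/3-1/12)\eps^2$. Substituting $\rho_2=\eps$ and $X=\frac13+2\eps$ gives the
lower bound
\[
\frac{1-6\eps}{72}+\frac{5\eps^2}{72}+\frac{\eps^3}6>0 .
\]
This contradicts \eqref{key} and Step 2, and proves Theorem \ref{TB}(i).

\subsection{Forests and disconnected hypergraphs}
If $F$ is disconnected, then $\Lambda$ factors over the components, as in
\cite[Section 7]{JS}. Each factor has a non-zero linear term, since all
$a_v>0$. So $\deg\Lambda\ge2$, a contradiction.

Let $F$ be a forest. The incidence graph of a configuration has at least two
leaves, and these must be sets $S_e$ of size one. By \eqref{central}, $(P')^2$
divides $1-t-P^\ell$. On differentiating we see that $P'$ divides $1$, so
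$\gamma_j=0$ for $j\ge2$. The coefficient of $t^\ell$ on the right of
\eqref{raw} is then $\gamma_1^\ell$ times the number of systems of distinct
representatives for the edges. This is non-zero for a forest, which
contradicts $\ell\ge2$. Theorem \ref{TB}(ii) follows.

\subsection{Many edges}
The divisibility just used holds approximately whenever $\ell$ is large. Fix
$k$, and suppose that there is a sequence of linear $k$-graphs with witnesses
and with $\ell\to\infty$. Implicit constants may depend on $k$, but not on
$F$, $w$ or $\theta$.

We first show by induction that $\gamma_j=O(1/\ell)$ for $1\le j\le k$. For
$j=1$, use \eqref{b1} and \eqref{gamma}. For $j\ge2$, consider the coefficient
of $t^j$ in \eqref{raw}, which is $0$. In a term where some $T_e$ has size
$j$, all the other sets lie in $T_e$, and so have size at most one. These
terms add up to
\[
\gamma_j\sum_e\ \sum_{T\subseteq e,\ |T|=j}\ \prod_{v\in T}w_1^{d_v-1},
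\]
and each product is at least $(1-1/k)^k\ge1/4$ by \eqref{b1}. The other terms
have total absolute value at most
$\bigl(\sum_{i<j}\binom ki|\gamma_i|\bigr)^\ell=O(1)$. Hence
$\gamma_j=O(1/\ell)$.

Along a subsequence, $\ell(P-1)$ therefore converges to a polynomial $R$. By
\eqref{gamma}, \eqref{b1} and \eqref{ylower},
$\ell\gamma_2\le1/\ell-1/(4k^2)$. Thus $R''(0)\ne0$, so $R'$ has a zero
$t_0\in\mathbb C$.

We estimate \eqref{central} on the disc $|t-t_0|\le1$. There $P=1+O(1/\ell)$,
$P^{(s)}=O(1/\ell)$ for $s\ge1$, and $|\mu_n|\le C^n$ for a constant $C$.
Consequently, when we sum absolute values over all choices of $S_e$ on any
collection of edges, we get a factor $O(1)$.

A configuration with all $s_e\le1$ has at least two non-empty sets. These
configurations therefore contribute $O(\ell^2|P'(t)|^2)$. In any other
configuration, some $S_e$ contains two distinct vertices $v,v'$. These also
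lie in sets $S_f$ and $S_{f'}$, where $e,f,f'$ are distinct by linearity.
Since $f,f',v,v'$ determine $e$, there are at most $k^2\ell^2$ possible
triples $(e,f,f')$, and each accounts for $O(\ell^{-3})$. Letting
$\ell\to\infty$, we obtain
\[
1-t-\exp R(t)=O\bigl(|R'(t)|^2\bigr)=O\bigl(|t-t_0|^2\bigr).
\]
But the left side has derivative $-1$ at $t_0$. This contradiction proves
Theorem \ref{TB}(iii).

\subsection{Large uniformity}
Put $\beta:=1/\ell\le1/2$. We shall show that, for large $k$, \eqref{central}
forces $P$ to be closer to $(1-t)^\beta$ than a polynomial of degree $k$ can
be. All implicit constants in this subsection are absolute.

\smallskip\noindent\emph{Step 1: a change of variable.}
We work with formal power series in $u:=t/(1-t)$, so that $1-t=(1+u)^{-1}$.
Let
\[
Q_s(u):=(1-t)^{s-\beta}P^{(s)}(t).
\]
Write $P(t)=\sum_{i=0}^k\lambda_i(1-t)^i$. Then
$Q_0=\sum_i\lambda_i(1+u)^{\beta-i}=\sum_{r\ge0}\binom\beta r\pi(r)u^r$, where
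\[
\pi(r):=\sum_{i=0}^k\lambda_i\prod_{j=0}^{i-1}\frac{\beta-j-r}{\beta-j}.
\]
Thus $\pi$ is a polynomial of degree at most $k$, with $\pi(0)=P(0)=1$.
Differentiation gives $Q_{s+1}=(s-\beta)Q_s+(1+u)Q_s'$, and it follows by
induction that
\begin{equation}\label{Qs}
Q_s=\sum_{r\ge0}\frac{(\beta)_{r+s}}{r!}\,\Delta^s\pi(r)\,u^r,
\end{equation}
where $\Delta\pi(r):=\pi(r+1)-\pi(r)$. In particular
$\beta(\pi(1)-1)=P'(0)=k\gamma_1$, so by \eqref{b1},
\begin{equation}\label{pi1}
|\pi(1)|\le1/(k-1).
\end{equation}

Let $\hat\mu_n:=\mu_n/(1-t)^n$. By \eqref{mu}, with
$\bar u:=\theta-(1-\theta)u$,
\begin{equation}\label{muhat}
\hat\mu_n=u\bar u\sum_{i=0}^{n-2}\bar u^i(-u)^{n-2-i}\qquad(n\ge2).
\end{equation}
Since $\sum_es_e=\sum_vn_v$, dividing \eqref{central} by $1-t$ gives
$Q_0^\ell M=1$, where
\begin{equation}\label{M}
M:=1+\sum_{\text{configurations}}\ \prod_{e:\,s_e>0}
\frac{Q_{s_e}}{(k)_{s_e}Q_0}\prod_v\hat\mu_{n_v}.
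\end{equation}
Both $Q_0$ and $M$ have constant term $1$, so $Q_0=M^{-\beta}$.

We regard this as a fixed point equation. For an \emph{arbitrary} real
sequence $\pi$ with $\pi(0)=1$, define $Q_s$ by \eqref{Qs}, $M$ by \eqref{M},
and a new sequence $\pi^*$ by $M^{-\beta}=\sum_r\binom\beta r\pi^*(r)u^r$. The
sequence coming from our witness satisfies $\pi^*=\pi$. Put
\[
\|f\|_L:=\sum_{r=0}^L8^r\bigl|[u^r]f\bigr|,\qquad
\eps_L(\pi):=\sum_{r=1}^L8^r|\pi(r)|,
\]
and note that $\|\cdot\|_L$ is submultiplicative.

\smallskip\noindent\emph{Step 2: the main estimate.}

\begin{lemma}\label{Lmain}
If $k$ exceeds an absolute constant, $1\le L\le2k$, $\pi(0)=1$ and
$\eps_L(\pi)\le1$, then $\eps_L(\pi^*)\le1/4$.
\end{lemma}

\begin{proof}
We have $|(\beta)_j|\le\beta(j-1)!$ for $j\ge1$. Hence
$\|Q_0-1\|_L\le\beta\le1/2$, and so $\|1/Q_0\|_L\le2$. By \eqref{muhat},
$\|\hat\mu_n\|_L\le16^n$.

Consider a configuration with $\nu\ge2$ non-empty sets, whose union is $Y$.
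The product $\prod_v\hat\mu_{n_v}$ is divisible by $u^{|Y|}$. So only
configurations with $|Y|\le L$ matter, and in $\prod Q_{s_e}$ only the terms
$\prod u^{r_e}$ with $\sum r_e\le L-|Y|$. For these terms, $\sum r_e\le2k$ and
$r_e+s_e\le L$. For $s\ge1$ and any $\tau>0$, the binomial theorem gives
\[
\frac{|(\beta)_{r+s}|}{r!}\le\beta(s-1)!\binom{r+s-1}r
\le\beta(s-1)!\,(1+\tau)^r(1+1/\tau)^{s-1}.
\]
Moreover,
\[
\sum_{r=0}^{L-s}8^r|\Delta^s\pi(r)|
\le\sum_{i=0}^s\binom si8^{-i}\bigl(1+\eps_L(\pi)\bigr)\le2(9/8)^s.
\]
Combining these bounds, the term of our configuration in \eqref{M} has norm at
most
\begin{equation}\label{term}
(1+\tau)^{2k}\prod_{e:\,s_e>0}
72\beta\,(18+18/\tau)^{s_e-1}\binom k{s_e}^{-1}.
\end{equation}
There are at most $\beta^{-\nu}/\nu!$ choices for the $\nu$ edges with
$s_e>0$. We fix these edges and sum over the sets $S_e$, choosing $\tau$
according to the size of $\nu$.

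Suppose first that $\nu\le k/72$, and take $\tau:=72\nu/k$. Every vertex of
$S_e$ lies in another of the $\nu$ edges, and by linearity $e$ has fewer than
$\nu$ such vertices. Furthermore,
\[
\sum_{s=1}^{\nu}\binom\nu s\binom ks^{-1}(18+18/\tau)^{s-1}
\le\frac\nu k\sum_{s\ge1}\Bigl(\frac{18\nu}k+\frac14\Bigr)^{s-1}
\le\frac{2\nu}k .
\]
The configurations with this $\nu$ thus contribute at most
\[
\frac{\exp(144\nu)}{\nu!}\Bigl(\frac{144\nu}k\Bigr)^\nu
\le\Bigl(\frac{144\exp(145)}k\Bigr)^\nu .
\]
For large $k$, the sum over $\nu\ge2$ is $O(k^{-2})$.

Suppose next that $\nu>k/72$, and take $\tau:=1$. List the edges as
$e_1,\dots,e_\nu$, with sets $S_1,\dots,S_\nu$. Then \eqref{term} equals
$4^k(2\beta)^\nu\prod_i\omega(S_i)$, where
$\omega(S):=36^{|S|}/\binom k{|S|}$. Let $Y_i:=S_1\cup\dots\cup S_i$ and
$\delta:=1/144$. Call $i$ \emph{heavy} if $|e_i\cap Y_{i-1}|>\delta k$. By
linearity, $432$ heavy indices would give $|Y|\ge3k-\binom{432}2>2k$ for large
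$k$. So the configurations that matter have fewer than $432$ heavy indices.

Given $S_1,\dots,S_{i-1}$, assign the number $1$ to the vertices of
$e_i\cap Y_{i-1}$ and the number $\delta$ to the other vertices of $e_i$. Let
$\kappa$ be the mean of these $k$ numbers. Maclaurin's inequality gives
\[
\sum_{\emptyset\ne S\subseteq e_i}\omega(S)\,\delta^{|S\setminus Y_{i-1}|}
\le\sum_{s=1}^k(36\kappa)^s .
\]
This is always at most $72^k$. If $i$ is not heavy it is at most $1$, because
then $\kappa\le2\delta$. Summing over $S_\nu,\dots,S_1$ in turn, we get
\[
\sum_{S_1,\dots,S_\nu}\delta^{|Y|}\,72^{-k\,\#\{\text{heavy }i\}}
\prod_i\omega(S_i)\le1 .
\]
The sum of $\prod_i\omega(S_i)$ over the choices with $|Y|\le2k$ is therefore
at most $\delta^{-2k}72^{432k}$. Hence the configurations with $\nu>k/72$
contribute at most
\[
\exp(O(k))\sum_{\nu>k/72}\frac{2^\nu}{\nu!}=O(k^{-2}).
\]

We have shown that $\|M-1\|_L=O(k^{-2})$. Since $|\binom{-\beta}j|\le\beta$
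for $j\ge1$, it follows that $\|M^{-\beta}-1\|_L=O(\beta k^{-2})$. Finally,
for $r\ge1$,
\[
\Bigl|\binom\beta r\Bigr|
\ge\frac\beta r\prod_{j=1}^{r-1}\Bigl(1-\frac1{2j}\Bigr)
\ge\frac{\beta}{2r^{3/2}} .
\]
Thus $\eps_L(\pi^*)=O(k^{-1/2})$, which proves the lemma.
\end{proof}

\smallskip\noindent\emph{Step 3: the fixed point is small.}
Let $\pi$ again come from the witness, and let $k$ be large. We prove by
induction that $\eps_L(\pi)\le1/4$ for $1\le L\le2k$. The case $L=1$ follows
from \eqref{pi1}.

Let $L\ge2$, and replace $\pi(L)$ by a variable $\zeta$. We claim that
$\pi^*(L)$ is an affine function of $\zeta$. Every configuration term in
\eqref{M} is divisible by $u$, so the factors $1/Q_0$ bring in $\zeta$ only in
degrees above $L$. The coefficient of $u^{r_e}$ in $Q_{s_e}$ involves $\zeta$
only if $r_e+s_e\ge L$. It occurs in terms of degree at least
$\sum_fr_f+|Y|$. If this degree is at most $L$, then it equals $L$, $Y=S_e$,
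and $r_f=0$ for $f\ne e$. By linearity, every other non-empty $S_f$ is then a
singleton, and its factor involves only $\pi(0)$ and $\pi(1)$. So, up to
degree $L$, the variable $\zeta$ enters $M$ only in degree $L$, and affinely.
The same is then true of $M^{-\beta}$, proving the claim.

By the induction hypothesis and Lemma \ref{Lmain}, this affine function maps
the interval $|\zeta|\le8^{-L}/2$ into the interval $|\zeta|\le8^{-L}/4$. Its
slope is thus at most $1/2$ in absolute value. It therefore has a unique fixed
point, and that point lies in the first interval. The actual value $\pi(L)$ is
a fixed point. Hence $\eps_L(\pi)\le1$, and Lemma \ref{Lmain} gives
$\eps_L(\pi)=\eps_L(\pi^*)\le1/4$.

\smallskip\noindent\emph{Step 4: interpolation.}
Since $\deg\pi\le k$, Lagrange interpolation at $k,\dots,2k$ gives
\[
1=\pi(0)=\sum_{j=0}^k(-1)^j\frac k{k+j}\binom{2k}k\binom kj\pi(k+j)
\le8^k\sum_{r=k}^{2k}|\pi(r)|\le\eps_{2k}(\pi).
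\]
This contradicts Step 3 and proves Theorem \ref{TB}(iv).

Any exception to the conclusion of Theorem \ref{TB} must now have $4\le k<k_0$
and $e(F)<\ell_0(k)$. There are only finitely many such hypergraphs without
isolated vertices, and the proof is complete. \qed

\section{Fewer parts than vertices}

One may also place several vertices of $F$ in the same part, as proposed in
\cite[Section 9]{JS} and studied by Janson \cite{J26}. Let $m_1,\dots,m_r$ be
positive integers with sum $m$, and let $\alpha_1,\dots,\alpha_r>0$ have sum
at most $1$. Define $\tP_{m_1,\dots,m_r}(F;\alpha_1,\dots,\alpha_r)$ like
$\tP$, but with $r$ disjoint sets $U_i$ of sizes
$\lfloor\alpha_i|G_n|\rfloor$, where $U_i$ is repeated $m_i$ times. For graphs
the following theorem is in \cite{WWY}.

\begin{theorem}
Let $F$ be as in one of the cases of Theorem \ref{TB}, let $0<p\le1$, and let
$r\ge3$. Then $\tP_{m_1,\dots,m_r}(F;\alpha_1,\dots,\alpha_r)$ is a
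$p$-quasi-random property.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{Ltransfer} applies equally when sets are repeated.
Building on \cite{J26}, Wang, Wang and Yue \cite[Section 4]{WWY} proved the
following for $r\ge3$. If a symmetric $f\in L^2(\oi^m)$ has integral $0$ over
$A_1^{m_1}\times\dots\times A_r^{m_r}$ for all disjoint sets $A_i$ of measures
$\alpha_i$, then $f=\sum_ig(x_i)$ a.e.\ for some $g$ with $\int g=0$. A
counterexample to the theorem would thus give a $k$-graphon that satisfies
\eqref{add} and is not a.e.\ equal to $p$. By Lemma \ref{Ltwo}(i), $F$ would
have a witness, contrary to Section \ref{Spf}.
\end{proof}

The condition $r\ge3$ cannot be dropped, even for the triangle \cite{WWY}.

\end{document}
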